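\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\dred}{\delta^{\mathrm{red}}_{\T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
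\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[A finite criterion for coupled K\"ahler--Einstein metrics]
{On a finite Yau--Tian--Donaldson criterion for coupled K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every log Fano pair has finitely many divisorial valuations which, together with the coupled Futaki character, decide the existence of coupled K\"ahler--Einstein metrics for all decompositions of the anticanonical class at once. The number of summands is arbitrary, and the summands are arbitrary real ample classes. In particular, the decompositions of a given length that admit such metrics form a semialgebraic set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold, and let $L_1,\dots,L_k$ be K\"ahler classes with sum $c_1(X)$. K\"ahler forms $\omega_i\in L_i$ are \emph{coupled K\"ahler--Einstein metrics} (cKE metrics) if
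\[
\Ric\omega_i=\omega_1+\cdots+\omega_k\qquad(1\le i\le k).
\]
Hultgren and Witt Nystr\"om \cite{HWN} introduced this system and conjectured that its solvability is an algebraic condition. After work of Zhang \cite{Zha} and Hashimoto \cite{Has}, Fujita and Hashimoto \cite[Theorem 1.1]{FH} proved a version of the conjecture for rational classes (see also \cite{Fut}). They showed that existence is equivalent to reduced uniform coupled Ding stability, and also to condition (2) of Theorem \ref{thm:main} below.

Both conditions ask for a uniform estimate over infinitely many test objects. Rationality is also a real restriction: the vanishing of the coupled Futaki character is a nonlinear equation in the classes, and Hultgren's example \cite{Hul} on a manifold without K\"ahler--Einstein metrics has irrational classes. Our aim is to remove the rationality assumption and to replace the uniform estimate by finitely many inequalities, given by divisors that do not depend on the decomposition.

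Throughout, $(X,\Delta)$ is an $n$-dimensional klt log Fano pair over $\C$ with $\Delta$ a $\Q$-divisor. We put $L:=-(K_X+\Delta)$ and write $A$ for the log discrepancy. We fix a maximal torus $\T\subset\Aut(X,\Delta)$, with maximal compact subgroup $\T_r$. A \emph{decomposition} is a tuple of ample classes $L_1,\dots,L_k\in N^1(X)_\R$ with sum $L$. Let $S_M(v)$ be the expected vanishing order of an ample class $M$ along a valuation $v$ \cite{BJ}, and set
\[
S(v):=\sum_{i=1}^kS_{L_i}(v),\qquad \beta(v):=A(v)-S(v).
\]
We call the valuations $\wt_\xi$ with $\xi\in N_\R(\T)$ \emph{product valuations}. The linear form $\xi\mapsto\beta(\wt_\xi)$ is the \emph{coupled Futaki character}. As in \cite[Definition 7.2]{FH}, we put
\[
\dred:=\inf_v\sup_{\xi\in N_\R(\T)}\frac{A(v_\xi)}{S(v_\xi)},
\]
where $v$ runs over the $\T$-invariant non-product valuations with $A(v)<\infty$, and $v_\xi$ is the twist of $v$. On a singular pair, cKE metrics are the bounded solutions of \eqref{eq:cke}.

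\begin{thm}\label{thm:main}
There are finitely many $\T$-invariant prime divisors $E_1,\dots,E_N$ over $X$, depending only on $(X,\Delta)$ and $\T$, such that the following are equivalent for every $k\ge1$ and every decomposition $(L_i)_{i=1}^k$.
\begin{enumerate}
\item The decomposition admits cKE metrics.
\item The coupled Futaki character vanishes and $\dred>1$.
\item The coupled Futaki character vanishes and
\[
A(E_j)>\sum_{i=1}^kS_{L_i}(E_j)\qquad(1\le j\le N).
\]
\end{enumerate}
In this case the metrics can be chosen $\T_r$-invariant.
\end{thm}

For rational classes, (2) is equivalent to reduced uniform coupled Ding stability by \cite[Theorem 1.2]{FH}. So Theorem \ref{thm:main} extends \cite[Theorem 1.1]{FH}. The main new assertion is the equivalence with (3).

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item For each $k$, the decompositions of length $k$ that admit cKE metrics form a semialgebraic set defined over $\Q$.
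\item There is $k_0=k_0(X,\Delta)$ with the following property. If $(L_i)$ admits cKE metrics, then so does a decomposition formed by positive multiples of at most $k_0$ of the $L_i$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} follows by combining an algebraic statement and an analytic one.

\begin{thm}\label{thm:alg}
There are finitely many $\T$-invariant non-product prime divisors $E_1,\dots,E_N$ over $X$ such that, for every decomposition with vanishing coupled Futaki character, the following hold.
\begin{enumerate}
\item $\beta\ge0$ on all $\T$-invariant valuations if and only if $\beta(E_j)\ge0$ for all $j$.
\item $\dred>1$ if and only if $\beta(E_j)>0$ for all $j$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:an}
\begin{enumerate}
\item If the coupled Futaki character vanishes and $\dred>1$, then $\T_r$-invariant cKE metrics exist.
\item If cKE metrics exist, then the coupled Futaki character vanishes, and $\beta(E)>0$ for every $\T$-invariant non-product prime divisor $E$ over $X$.
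\end{enumerate}
\end{thm}

For $k=1$, Theorem \ref{thm:main} is a form of the theorems of Li \cite{Li} and Liu--Xu--Zhuang \cite{LXZ}. For toric manifolds we have $N=0$, and it is Hultgren's theorem \cite{Hul}. The closest analogue of Corollary \ref{cor:main} known to us concerns varying boundary coefficients. There, semialgebraicity was proved by Liu--Zhou \cite{LZ} under a lower bound on the volume, and by Zhou \cite{Zho} under a boundedness hypothesis.

We assume no such bound, and this is the main difficulty in Theorem \ref{thm:alg}. All the $L_i$ may approach non-big classes, at unrelated speeds, and then $S$ is not comparable with $S_L$. In \S\ref{sec:conv} and \S\ref{sec:fib} we control Okounkov bodies near such classes. In \S\ref{sec:crit} we use this in an induction over the faces of the nef cone. Theorems \ref{thm:alg} and \ref{thm:an} are proved in \S\ref{sec:delta} and \S\ref{sec:an}. The argument gives no explicit bound for $N$.

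The reduction to bounded complements follows Blum--Liu--Xu \cite{BLX}. The idea of finding complements that contain a prescribed divisor is from \cite{LXZ}, and our use of the summation formula is from Xu--Zhuang \cite{XZ1}. Results related to \S\ref{sec:conv} appear in \cite{XZ2,Che,BL}. The analytic part adapts the methods of \cite{BBJ,DZ,Li}.

\section{Valuations on log Fano pairs}\label{sec:val}

In this section, we fix notation and prove some estimates for monomial valuations. The letter $C$ denotes positive constants that may change from line to line.

The group $\Pic X$ is a lattice in $N^1(X)_\R$, the nef and effective cones are rational polyhedral, and nef line bundles are semiample \cite{BCHM}. A \emph{section} is a nonzero element $s\in H^0(X,M)$ for some line bundle $M$. We put $[s]:=M$ and $\deg s:=\deg M:=(M\cdot L^{n-1})$.

Let $T_M(v)$ be the maximal vanishing order. It is superadditive in $M$, and $\frac{n+1}{n}S_M\le T_M\le(n+1)S_M$ \cite[\S3]{BJ}. Both $(M^n)S_M(v)$ and $T_M(v)$ are homogeneous in $M$ and increase when an ample class is added. Hence they extend to real ample classes, and $S_{M'}(v)/S_M(v)\to1$ as $M'\to M$, uniformly in nontrivial $v$.

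For $v$ invariant and $s\in H^0(X,mL)$ of weight $\chi$, we have
\begin{align}
v_\xi(s)-mA(v_\xi)&=v(s)-mA(v)+\langle\chi,\xi\rangle,\label{eq:tw1}\\
\beta(v_\xi)&=\beta(v)+\beta(\wt_\xi).\label{eq:tw2}
\end{align}
See \cite[\S2 and Lemma 7.1]{FH}; real decompositions follow by continuity. If $mL$ is very ample and $(s_a)$ is a weight basis, then \eqref{eq:tw1} gives
\begin{equation}\label{eq:tw3}
A(v_\xi)=A(v)-\tfrac1m\min_a\bigl(v(s_a)+\langle\chi_a,\xi\rangle\bigr).
\end{equation}
Taking $v$ trivial shows that $0$ is interior to the convex hull of the weights. Thus $A(v_\xi)\to\infty$ as $\xi\to\infty$.

A \emph{complement} is an effective $\Q$-divisor $D\sim_\Q L$ such that $(X,\Delta+D)$ is lc. For each complement we fix a log resolution $\pi\colon Y\to X$, and let $F$ be the sum of the lc places on $Y$. The set
\[
\LC(D):=\{v\mid A(v)=v(D)\}
\]
consists of the monomial valuations of $(Y,F)$ \cite[Lemma 2.3]{BLX}. It is a finite union of \emph{cones} $\sigma\simeq\R^r_{\ge0}$, one for each stratum. On each cone $A$ is linear, and so is $w\mapsto w(z)$ if $\Div z$ is supported on $D$. Let $\rho$ be the retraction onto $\LC(D)$. It satisfies $\rho(v)\le v$ on sections and $A(\rho(v))\le A(v)$. We use two known facts.
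\begin{itemize}
\item[(C1)] Finitely many divisorial lc places of a complement can be extracted on a $\Q$-factorial model of Fano type. Multi-section rings on such a model are finitely generated \cite{BCHM}.
\item[(C2)] There is $m_0=m_0(X,\Delta)$ such that every divisorial lc place of a complement is an lc place of a complement in $\frac1{m_0}|m_0L|$ (\cite{Bir}, \cite[\S3]{BLX}).
\end{itemize}

For a closed point $y\in Y$, choose a finite morphism $Y\to\mathbb P^n$ whose affine coordinates pull back to local parameters $x_1,\dots,x_n$ at $y$, with $F=\{x_1\cdots x_r=0\}$ near $y$. General sections of a sufficiently ample line bundle, subject to these vanishing conditions, give such a morphism.

\begin{definition}
Let $\sigma\simeq\R^r_{\ge0}$ be a cone, and fix such coordinates at a general point of its stratum. An \emph{order} on $\sigma$ is a total group order $o$ on $\Z^r$ for which the standard basis vectors are positive. Expand a section as $s=\sum_{\mu\in\Z^r_{\ge0}}s_\mu(x_{r+1},\dots,x_n)x^\mu$. Let $o(s)$ be the least $\mu$ with $s_\mu\ne0$, and call $s_\mu x^\mu$ the \emph{initial term}. Let $\nu_o(s)\in\Z^n_{\ge0}$ consist of this $\mu$, followed by the lexicographically least exponent in $s_\mu$.

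Let $\sC_o\subset\R^n\times N^1(X)_\R$ be the closed convex cone spanned by all $(\nu_o(s),[s])$. Its fibre over $M$ is denoted by $P_o(M)$. For $M$ ample, $b_o(M)$ is the barycenter of $P_o(M)$.
\end{definition}

The orders form a compact metrizable space, and $\nu_o(s)$ is locally constant in $o$ by Dickson's lemma. We regard $\R^r$ as $\R^r\times0\subset\R^n$. For $w\in\sigma$ we have $w(s)\le\langle w,\nu_o(s)\rangle$, with equality if $o$ refines the preorder given by $w$.

For $M$ ample, $\vol P_o(M)=(M^n)/n!$. If $M$ is also rational, the points $\nu_o(s)/m$ with $s\in H^0(X,mM)$ equidistribute in $P_o(M)$ \cite{LM,Bou}. Since nef line bundles are semiample, $P_o(M)\subset P_o(M')$ whenever $M'-M$ is nef.

\begin{lemma}[{cf.\ \cite{BFJ}}]\label{lem:izumi}
There is $C=C(D)$ such that the following hold for every section $s$.
\begin{enumerate}
\item $|\nu_o(s)|\le C\deg s$ for every order $o$ on every cone.
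\item $v(s)-\rho(v)(s)\le C\,(A(v)-v(D))\deg s$ for every divisorial valuation $v$.
\end{enumerate}
In particular, $w\mapsto w(s)$ is $(C\deg s)$-Lipschitz on each cone, and the sections of a fixed line bundle define only finitely many functions on $\LC(D)$.
\end{lemma}

\begin{proof}
Take coordinates at $y$ as above. The push-forward of $\Div\pi^*s$ to $\mathbb P^n$ has degree at most $C\deg s$. So on a neighbourhood of $y$ independent of $s$, the section $s$ divides a polynomial $g(x)$ of degree $e\le C\deg s$. Both $\nu_o$ and $v-\rho(v)$ are additive and nonnegative on regular functions, so it suffices to treat $g$. This proves (1).

For (2), cover $Y$ by finitely many such neighbourhoods on which $x$ is \'etale and $F=\{x_1\cdots x_r=0\}$. Choose one that meets the center of $v$. The vector fields $x_i\partial_i$ $(i\le r)$ and $\partial_i$ $(i>r)$ lower $v$ by at most $A_{Y,F}(v)$, since this is the vanishing order of the logarithmic Jacobian. Write $g=\sum g_\mu x^\mu$. If $g_\mu\ne0$, then $x^\mu$ is obtained from $g$ by a constant coefficient polynomial of degree at most $(r+1)e$ in these vector fields. Therefore
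\[
\rho(v)(g)\ge\min_{g_\mu\ne0}v(x^\mu)\ge v(g)-(r+1)e\,A_{Y,F}(v).
\]
Finally $A_{Y,F}(v)\le C(A(v)-v(D))$, because the other coefficients of the crepant boundary on $Y$ are less than $1$.
\end{proof}

\begin{lemma}\label{lem:bary}
Let $\sigma$ be a cone and let $w\in\sigma$.
\begin{enumerate}
\item For $M$ ample, $P_o(M)$ depends continuously on $o$.
\item For $M$ ample, $S_M(w)\le\langle w,b_o(M)\rangle$, with equality if $o$ refines $w$. Hence $S_M$ is continuous on $\sigma$, and $S_M(w)\le CA(w)\deg M$.
\item Suppose that $w+\ve u\in\sigma$ for small $\ve>0$. Then there is an order $o$ such that, for all sections $s$ and ample classes $M$,
\[
\tfrac{d}{d\ve}\big|_{0^+}(w+\ve u)(s)=\langle u,\nu_o(s)\rangle,\qquad
\tfrac{d}{d\ve}\big|_{0^+}S_M(w+\ve u)\ge\langle u,b_o(M)\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An interior point of $P_o(M)$ lies in the cone spanned by finitely many sections. So it lies in $P_{o'}(M)$ for $o'$ near $o$. The bodies are uniformly bounded and have equal volumes, which gives Hausdorff convergence.

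(2) For $M$ rational, take a basis of $H^0(X,mM)$ compatible with both $w$ and $\nu_o$. Average the inequality $w(s)\le\langle w,\nu_o(s)\rangle$ over this basis and let $m\to\infty$. Real classes follow by continuity. In particular $S_M$ is concave on $\sigma$.

(3) Let $o_\ve$ refine $w+\ve u$, and let $o$ be a limit point as $\ve\to0$. The first formula is clear. By (2), $S_M(w+\ve u)-S_M(w)\ge\ve\langle u,b_{o_\ve}(M)\rangle$. Now apply (1).
\end{proof}

\section{The convolution of filtrations}\label{sec:conv}

In this section, we compare the addition in a cone of $\LC(D)$ with an operation on filtrations.

\begin{definition}
A \emph{filtration} $\sG$ consists of decreasing left-continuous $\R$-filtrations of all the spaces $H^0(X,M)$, whose order function takes values in $[0,\infty)$ and satisfies $\sG(ss')\ge\sG(s)+\sG(s')$. The \emph{convolution} $\sG_1*\cdots*\sG_p$ is given by
\[
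(\sG_1*\cdots*\sG_p)^\lambda:=\sum_{\lambda_1+\cdots+\lambda_p\ge\lambda}\sG_1^{\lambda_1}\cap\cdots\cap\sG_p^{\lambda_p}.
\]
For a valuation $v$ and a linear form $\ell$ on $N^1(X)_\R$, we write $(v+\ell)(s):=v(s)+\ell([s])$.
\end{definition}

Valuations are filtrations. A basis compatible with $\sG_1$ and $\sG_2$ is compatible with $\sG_1*\sG_2$, and the orders of its elements add.

\begin{proposition}\label{prop:conv}
Let $\sG$ be obtained from $w_1,\dots,w_p\in\LC(D)$ by repeated convolution, using each $w_i$ once. For every section $s$ there are $v\in\LC(D)$ and a linear form $\ell$ such that:
\begin{enumerate}
\item $v+\ell\ge\sG$ on all sections, with equality at $s$;
\item $(v+\ell)(z)=\sum_iw_i(z)$ whenever $\Div z$ is supported on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that some $w_i$ is nontrivial. Let $X'\to X$ be a small $\Q$-factorialization, and put $R:=\bigoplus_{M\in\Pic X'}H^0(X',M)$. The definition of $\sG$ makes sense on $R$, and the $\sG^\lambda$ are homogeneous ideals.

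Outside codimension two, $\operatorname{Spec}R$ is a torus torsor over $X'$. Hence it is $\Q$-Gorenstein, and the pull-back of $\Delta$ is $\Q$-principal. An invariant divisorial valuation centered on $\operatorname{Spec}R$ has the form $v+\ell$, with $v$ divisorial or trivial and $\ell\ge0$ on nef classes. A local trivialization of the torsor shows that its log discrepancy is $A(v)+\ell(L)$. In particular the pair is klt. Let $\sJ$ denote its multiplier ideals, and put $a:=\sum A(w_i)$.

Following \cite{XZ1}, we claim that
\begin{equation}\label{eq:J}
\sJ\bigl((\sG^\lambda)^t\bigr)\subset\sG^{t\lambda-a}\qquad(\lambda\ge0,\ t>0).
\end{equation}
For a single valuation this is the valuative description of multiplier ideals. Suppose that it holds for filtrations $\sG_i$ with constants $a_i$, and that $\sG$ is their convolution. Then $\sG^\lambda$ is a finite sum of ideals $\mathfrak d_b=\bigcap_i\sG_i^{\lambda_{ib}}$ with $\sum_i\lambda_{ib}\ge\lambda$. The summation formula \cite[Corollary 2]{JM} says that
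\[
\sJ\bigl((\textstyle\sum_b\mathfrak d_b)^t\bigr)=\sum_{\sum t_b=t}\sJ\bigl(\prod_b\mathfrak d_b^{t_b}\bigr).
\]
A summand does not change if the $t_b$ are slightly increased, so we may take them rational, with common denominator $m$. Since $\prod\mathfrak d_b^{mt_b}\subset\sG_i^{m\sum_bt_b\lambda_{ib}}$, the summand lies in $\bigcap_i\sG_i^{\sum_bt_b\lambda_{ib}-a_i}\subset\sG^{t\lambda-a}$. This proves \eqref{eq:J}.

Put $t_m:=\sG(s)+a+1/m$. By \eqref{eq:J}, $s\notin\sJ((\sG^m)^{t_m/m})$. An equivariant log resolution gives an invariant divisorial valuation $v_m+\ell_m$, normalized to have value $m$ on $\sG^m$, with
\[
(v_m+\ell_m)(s)+A(v_m)+\ell_m(L)\le t_m.
\]
Evaluating on powers of a section shows that $\liminf(v_m+\ell_m)\ge\sG\ge\sum w_i$ pointwise. As $\sum w_i(D)=a$, we get $A(v_m)-v_m(D)\to0$. Moreover $A(v_m)$ and $\ell_m|_{N^1(X)_\R}$ are bounded.

Pass to a subsequence with $\rho(v_m)\to v\in\LC(D)$ and $\ell_m\to\ell$ on $N^1(X)_\R$. By Lemma \ref{lem:izumi}\,(2), $v_m\to v$ pointwise. Hence $v+\ell\ge\sG$ and
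\[
(v+\ell)(s)+v(D)+\ell(L)\le\sG(s)+a.
\]
This forces (1), and also $v(D)+\ell(L)=\sum w_i(D)$. A section $z$ as in (2) divides an equation of a multiple of $D$. Since $v+\ell\ge\sum w_i$ on both factors, equality holds on $z$.
\end{proof}

From now until the end of \S\ref{sec:crit}, we fix a complement $D_0$.

\begin{lemma}\label{lem:sep}
Let $H$ be a globally generated line bundle. There is a finite set $\sZ(H)$ of sections of multiples of $H$ with the following property. If $v,v'\in\LC(D_0)$ and $v+\ell=v'$ on $\sZ(H)$, then $\ell(H)=0$, and $v=v'$ on all sections of multiples of $H$.
\end{lemma}

\begin{proof}
Including a basis of $H^0(X,H)$ in $\sZ(H)$ forces $\ell(H)=0$. Let $X\to Z$ be the contraction defined by $H$, and let $(Y,F)$ be attached to $D_0$. By \cite[Theorem 2.1]{AK}, there is a toroidal morphism $(Y',F')\to(Z',B')$ between log smooth projective birational models over $Y$ and $Z$, such that $F'$ contains the preimage of $F$.

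The elements of $\LC(D_0)$ are monomial on $(Y',F')$, so their restrictions to $\C(Z)$ are monomial on $(Z',B')$. After blowing up strata, such a restriction is determined by its values on the components of $B'$. These are determined by its values on finitely many ideal sheaves on $Z$. We add to $\sZ(H)$ sections that generate twists of these ideals.
\end{proof}

\begin{definition}
A complement $D$ is \emph{adapted to $H$} if $\LC(D)\subset\LC(D_0)$ and $\Div z$ is supported on $D$ for every $z\in\sZ(H)$.
\end{definition}

\begin{corollary}\label{cor:conv}
Let $D$ be adapted to $H$. In Proposition \ref{prop:conv}, assume that all the $w_i$ lie in one cone $\sigma$, and let $w\in\sigma$ be their sum.
\begin{enumerate}
\item If $z$ is a section of a multiple of $H$, then $\sG(z)=w(z)$ and $\sG(zs)=w(z)+\sG(s)$ for every section $s$.
\item If $H$ is ample, then $\sG=w$. In this case $S_M$ is linear on $\sigma$ for every ample class $M$.
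\end{enumerate}
\end{corollary}

\begin{proof}
Take $v+\ell$ attached to $s$. It agrees with $w$ on $\sZ(H)$, hence on all sections of multiples of $H$. The case $s=z$ gives $\sG(z)=w(z)$. In general,
\[
\sG(zs)\le(v+\ell)(zs)=w(z)+\sG(s)\le\sG(zs).
\]
If $H$ is ample, then $v=w$. Also $\ell=0$, since $\ell$ is nonnegative on the nef cone and vanishes at an interior point. So $\sG(s)=w(s)$. Bases compatible with both $w_1$ and $w_2$ now give $S_M(w_1+w_2)=S_M(w_1)+S_M(w_2)$.
\end{proof}

\section{Okounkov bodies near a fibration}\label{sec:fib}

In this section, $D$ is a complement adapted to $H$, and $\sigma$ is a cone of $\LC(D)$ spanned by prime divisors $F_1,\dots,F_r$. We study $P_o(M+tH)$ for large $t$.

\begin{proposition}\label{prop:stab}
Let $M$ be an ample line bundle and $o$ an order on $\sigma$. For all $o'$ close to $o$ and all integers $t\ge0$, the maps $\nu_o$ and $\nu_{o'}$ have the same set of values on $H^0(X,M+tH)$.
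\end{proposition}

\begin{proof}
Choose $\Q$-linearly independent $b_1,\dots,b_r>0$, and put
\[
\sG':=b_1\ord_{F_1}*\cdots*b_r\ord_{F_r},\qquad V:=\bigoplus_{t\ge0}H^0(X,M+tH).
\]
The jumps of $\sG'$ have the form $\langle b,\mu\rangle$, so we index its graded pieces by $\mu\in\Z^r$. The piece of index $\mu$ is a quotient of the space of sections with $\ord_{F_i}\ge\mu_i$ for all $i$. By (C1), the algebra $B:=\gr_{\sG'}\bigoplus_tH^0(X,tH)$ is finitely generated, and $V':=\gr_{\sG'}V$ is a finite $B$-module.

By Corollary \ref{cor:conv}, $\sG'$ agrees on multiples of $H$ with the monomial valuation of weight $b$. So $B$ is a domain. Each nonzero homogeneous element of $B$ is represented by a section $z=x^\gamma f$, where $f$ is a unit at the generic point of the stratum. The initial term of such a section does not depend on the order. Hence $B$ is the algebra of initial terms for every order.

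Let $V''$ be the bigraded module of $V$ for the pair $(o,\sG')$. Let $V''_\kappa$ be the sum of its pieces of bidegree $(\mu,\mu')$ with $\mu-\mu'=\kappa$. Multiplication by $z$ has bidegree $(\gamma,\gamma)$, so $V''_\kappa$ is a $B$-module.

We claim that $V''_\kappa$ is torsion-free. It suffices to show that each $z$ as above acts injectively on the part coming from $H^0(X,M+tH)$. By Lemma \ref{lem:izumi}\,(1), we can choose $w\in\sigma$ that induces the same filtration as $o$ on this space and on $H^0(X,M+tH+[z])$. We may take the entries of $w$ and $b$ to be jointly $\Q$-linearly independent. On these two spaces, $V''$ is then the graded space of $w*\sG'$. So the claim follows from Corollary \ref{cor:conv}\,(1).

Let $V'_{\succeq\kappa}\subset V'$ be spanned by the classes, of any index $\mu'$, that have a representative $s$ with $o(s)\succeq\mu'+\kappa$. These submodules form a chain with $V'_{\succeq\kappa}/V'_{\succ\kappa}=V''_\kappa$. Since $V'$ has finite rank, only finitely many $V''_\kappa$ are nonzero. Thus $V''$ is a finite $B$-module, and therefore so is $\gr_oV$.

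Choose finitely many sections whose initial terms generate $\gr_oV$. They have the same initial terms for $o'$ near $o$. So each initial term for $o$ is one for $o'$. By dimension the two spaces of initial terms agree in every degree $t$, and they determine the sets of values.
\end{proof}

Fix an ample line bundle $\Theta$. Let $\Lambda\subset\R^n$ be the span of the $\nu_o(z)$, where $z$ runs over the sections of multiples of $H$. By the proof above, $\Lambda$ does not depend on $o$.

\begin{proposition}\label{prop:unif}
For every $\eta\in(0,1)$ there is $t_0>0$ with the following property. Let $o$ be an order on $\sigma$, let $M$ be a real ample class with $\Theta-M$ nef, and let $u$ be a linear form on $\R^n$ vanishing on $\Lambda$. Put
\[
I_t:=u\bigl(P_o(M+tH)\bigr),\qquad I_\infty:=\overline{\textstyle\bigcup_tI_t}.
\]
Then $I_\infty$ is bounded, and each end point of $I_{t_0}$ is within $\eta|I_\infty|$ of the corresponding end point of $I_\infty$.
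\end{proposition}

\begin{proof}
Let $d$ be the Iitaka dimension of $H$, and put $e(M):=(M^{n-d}\cdot H^d)/(d!\,(n-d)!)$. Then $\vol P_o(M+tH)\ge e(M)t^d$, and the ratio of the two sides tends to $1$.

The growth of $h^0(tH)$ and Lemma \ref{lem:izumi} give $\dim\Lambda\ge d$. The inclusion
\begin{equation}\label{eq:mink}
P_o(M+t'H)+tP_o(H)\subset P_o(M+(t'+t)H)
\end{equation}
gives $\dim P_o(H)\le d$. So $\dim\Lambda=d$, and $P_o(H)$ is a convex body in $\Lambda$. Let $p\colon\R^n\to\R^n/\Lambda$ be the projection, and normalize volumes on $\Lambda$ and $\R^n/\Lambda$ by the induced lattices. Let $Q_o(M)$ be the closure of $\bigcup_tp(P_o(M+tH))$. Taking volumes in \eqref{eq:mink}, and letting first $t$ and then $t'$ tend to infinity, we get
\begin{equation}\label{eq:fub}
\vol Q_o(M)\cdot\vol P_o(H)\le e(M).
\end{equation}
In particular $Q_o(M)$ is bounded.

We claim that $\vol P_o(H)$ is lower semicontinuous in $o$. Fix $m$, and let $\Gamma_t$ be the set of values of $\nu_o$ on $H^0(X,m\Theta+tH)$. Its projection lies in $mQ_o(\Theta)\cap p(\Z^n)$. For $o'$ near $o$, Proposition \ref{prop:stab} gives $\Gamma_t\subset tP_{o'}(H+\frac mt\Theta)$ for all $t>0$. The bodies $P_{o'}(H+\frac mt\Theta)$ decrease to $P_{o'}(H)$. Counting lattice points in the fibres of $p$, we obtain
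\[
\lim_{t\to\infty}\frac{h^0(m\Theta+tH)}{t^d}\le\#\bigl(mQ_o(\Theta)\cap p(\Z^n)\bigr)\cdot\liminf_{o'\to o}\vol P_{o'}(H).
\]
By Kawamata--Viehweg vanishing and Riemann--Roch, the left side is asymptotic to $e(\Theta)m^{n-d}$ as $m\to\infty$. Comparison with \eqref{eq:fub} proves the claim.

Now fix $o$, and choose $t_0$ so that $P_o(H+\Theta/t_0)$ is very close to $P_o(H)$. By the claim and Lemma \ref{lem:bary}\,(1), the following then holds for all $o'$ near $o$: every fibre of $p$ on $P_{o'}(\Theta+t_0H)$ has volume at most $t_0^d\vol P_{o'}(H)/(1-\eta^n)$. The same bound holds on the subset $P_{o'}(M+t_0H)$, whose volume is at least $e(M)t_0^d$. With \eqref{eq:fub}, this gives
\[
\vol p\bigl(P_{o'}(M+t_0H)\bigr)\ge(1-\eta^n)\vol Q_{o'}(M).
\]
This inequality persists when $t_0$ increases. By compactness, one $t_0$ works for all orders and all $M$.

Finally, shrink $Q_o(M)$ towards a point where $u$ is extremal, with ratio slightly larger than $\eta$. By volume, the resulting body meets $p(P_o(M+t_0H))$. This proves the assertion.
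\end{proof}

\section{The critical valuations}\label{sec:crit}

In this section, we show that the minimizers attached to all decompositions lie in finitely many cones on which every $S_M$ is linear.

\begin{definition}
\begin{enumerate}
\item A nontrivial $w\in\LC(D_0)$ is \emph{critical} if there are a decomposition and $\lambda\in(0,1]$ such that $A-\lambda S$ is nonnegative on $\LC(D_0)$ and vanishes at $w$.
\item Let $D$ be a complement and $w\in\LC(D)$. A \emph{direction} at $w$ is a pair $\psi=(u,\ell)$. Here $w+\ve u$ lies in some cone $\sigma\ni w$ for small $\ve>0$, and $\ell$ is a linear form on $N^1(X)_\R$. We put
\[
u(s):=\tfrac{d}{d\ve}\big|_{0^+}(w+\ve u)(s),\qquad\psi(s):=u(s)+\ell([s]),
\]
and extend these additively to effective $\Q$-Cartier divisors. Thus $\psi(D)=A(u)+\ell(L)$. We call $\psi$ \emph{effective} if $\psi(s)\ge0$ for all sections $s$.
\end{enumerate}
\end{definition}

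\begin{lemma}\label{lem:compl}
Let $D$ be a complement, $G$ an effective Cartier divisor, and $c\in\Q_{>0}$. There are finitely many complements $D'$, whose supports contain $G$, with the following property. If $w\in\LC(D)$ is nontrivial and $\psi(D)>c\,\psi(G)$ for all nonzero effective directions at $w$, then $w\in\LC(D')$ for one of them.
\end{lemma}

\begin{proof}
The directions of norm one form a compact set. So there are nonconstant sections $s_1,\dots,s_q$ and a small $\eta\in\Q_{>0}$ such that
\begin{equation}\label{eq:dir}
\psi\ne0\ \text{ and }\ \psi(s_a)\ge0\ \text{ for all }a\quad\Longrightarrow\quad\psi(D)-\eta\,\ell(L)>c\,\psi(G).
\end{equation}
This remains true at the points near $w$ in the smallest rational subspace containing $w$. A finite union of sets $\LC(D')\cap\LC(D)$ is closed. Hence we may assume that $w=\ord_E$ is divisorial.

Consider the rational polytope of those $y\in\R^q_{\ge0}$ with
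\[
\sum y_a[s_a]+c[G]=(1-\eta)L,\qquad\sum y_aw(s_a)+c\,w(G)=A(w).
\]
For given $u$, we minimize $\sum y_au(s_a)+c\,u(G)-A(u)$ over it. The dual linear program maximizes $c\,\psi(G)+\eta\,\ell(L)-\psi(D)$ over all $\psi=(u+xw,\ell)$, $x\in\R$, with $\psi(s_a)\ge0$ for all $a$. The dual is feasible, and it is bounded by \eqref{eq:dir}. So the polytope is nonempty, and the minimum is negative when $u\notin\R w$.

Take $m$ sufficiently divisible. Let $s$ be a general linear combination of the sections $\prod s_a^{my_a}$, where $y$ runs over the vertices, and put $D'':=cG+\frac1m\Div s\sim_\Q(1-\eta)L$. The piecewise linear function $v\mapsto A(v)-v(D'')$ on $\LC(D)$ vanishes at $w$, and is positive at all nearby points outside $\R w$.

Put $\Gamma:=(1-\ve_0)D+\ve_0D''$. By Lemma \ref{lem:izumi}\,(2), we can choose $\ve_0\in\Q_{>0}$, depending only on $D$, so that every divisorial $v$ satisfies
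\begin{equation}\label{eq:gam}
A(v)-v(\Gamma)\ge\tfrac12\bigl(A(v)-v(D)\bigr)+\ve_0\bigl(A(\rho(v))-\rho(v)(D'')\bigr).
\end{equation}
Take a log resolution of $(X,\Delta+\Gamma)$ that dominates $Y$ and contains $E$. In the crepant boundary, $E$ has coefficient $1$. Suppose that another component with coefficient at least $1$ meets $E$. The monomial valuation $v$ along the two components, with weights $(1,t)$ for a small rational $t>0$, has $A(v)\le v(\Gamma)$. Also $\rho(v)$ is close to $w$. Then \eqref{eq:gam} gives $v=\rho(v)\in\R w$, which is absurd.

Since $-(K_X+\Delta+\Gamma)$ is ample, the union of the components with coefficient at least $1$ is connected \cite[Theorem 17.4]{Kol}. So it equals $E$, and $(X,\Delta+\Gamma)$ is lc. Adding a general ample $\Q$-divisor, we see that $E$ is an lc place of a complement which is at least $\ve_0cG$.

Fix a rational $c'\in(0,\ve_0c]$ such that $(X,\Delta+c'G)$ is log Fano. By (C2) for this pair, $E$ is an lc place of a complement $c'G+\frac1{m_0}\Div s'$ with $s'\in H^0(X,m_0(L-c'G))$, where $m_0$ does not depend on $w$. By Lemma \ref{lem:izumi}, these complements cut out only finitely many subsets of $\LC(D)$. We keep one for each subset.
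\end{proof}

For each face $f$ of the nef cone, choose a globally generated line bundle $H_f$ in its relative interior, so that $H_{\{0\}}=0$. Choose $G_f\in|m_fH_f|$ whose support contains the divisors of the sections in $\sZ(H_{f'})$ for all faces $f'\subset f$. Choose $\Theta$ so that every $\Theta-H_f$ is nef.

\begin{proposition}\label{prop:key}
Let $\Phi$ be a nonempty set of proper faces of the nef cone, closed under taking faces. Let $D$ be adapted to $H_f$ for all $f\in\Phi$. Then there is $C$ with the following property. For every critical $w\in\LC(D)$ there is a face $f_0\notin\Phi$ such that every nonzero effective direction at $w$ satisfies
\[
\psi(D)>0\qquad\text{and}\qquad\psi(G_{f_0})\le C\psi(D).
\]
\end{proposition}

\begin{proof}
All constants below are independent of $w$, $\psi$, $k$ and the decomposition. Let $w$ be critical for $(L_i)$ and $\lambda$. By Lemma \ref{lem:bary}\,(2), $\lambda\ge1/C$. Using the barycentric subdivision of the nef cone, write $L_i=\sum_ft_{if}H_f$, where $t_{if}\ge0$ and the faces with $t_{if}>0$ form a chain. Put $\tau_i:=\sum_{f\notin\Phi}t_{if}$. This is positive, since the whole nef cone occurs in the chain. Choose $f_0\notin\Phi$ with $\sum_it_{if_0}$ maximal, so that $\sum_i\tau_i\le C\sum_it_{if_0}$.

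For a direction $\psi=(u,\ell)$, take the order $o$ of Lemma \ref{lem:bary}\,(3). We regard $\psi$ as the linear form $(x,M)\mapsto\langle u,x\rangle+\ell(M)$ on $\sC_o$. Differentiating $A-\lambda S$ at $w$ gives
\begin{equation}\label{eq:crit}
\psi(D)\ge\lambda\sum_i\psi\bigl(b_o(L_i),L_i\bigr)+(1-\lambda)\ell(L).
\end{equation}
The points $(b_o(L_i),L_i)$ are interior to $\sC_o$, and $(0,L)\in\sC_o$. So $\psi(D)>0$ if $\psi$ is nonzero and effective. We fix such a $\psi$, normalized by $\psi(D)=1$.

\emph{Step 1.} For $f\in\Phi$ and $z\in\sZ(H_f)$ we have $0\le\psi(z)\le C$, because $\Div z$ is supported on $D$. These numbers and $\psi(D)$ are linear functions on the polyhedral cone of directions into $\sigma$, and only finitely many such cones occur. On a polyhedral cone, the distance to the common zero set of finitely many linear forms is at most a constant times the sum of their absolute values (Hoffman's bound). Hence there is a direction $\psi'=(u',\ell')$ with $|\psi'-\psi|\le C$ that vanishes on $D$ and on all these $z$.

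Let $o$ now be the order attached to $\psi'$. By Lemma \ref{lem:izumi},
\begin{equation}\label{eq:low}
\psi'(x,M)\ge-C\deg M\qquad\text{on }\sC_o.
\end{equation}
Apply Lemma \ref{lem:sep} to $w+\ve u'$ and $w$. It shows that, for $f\in\Phi$, we have $\ell'(H_f)=0$, and $u'$ vanishes on the space $\Lambda$ attached to $H_f$. With \eqref{eq:low}, this gives $\ell'(L)\ge-C\sum\tau_i$.

\emph{Step 2.} Fix $i$, and consider the ample class $M:=\sum_{f\notin\Phi}t_{if}H_f$. Let $H$ be the bundle attached to the largest face of the chain that lies in $\Phi$, or $H=0$ if there is none. The classes $\tau_i\Theta-M$ and $CM-\tau_iH$ are nef. So are $L_i-M$ and $tH-(L_i-M)$ for $t\gg0$.

Let $J$ and $I_t$ be the ranges of $\psi'$ on the fibres of $\sC_o$ over $L_i$ and $M+t\tau_iH$. The form $\ell'$ takes the same value on all these classes. Therefore
\[
I_0\subset J\subset I_\infty,\qquad|I_t|\le C(1+t)|I_0|,\qquad\min I_t\ge-C(1+t)\tau_i,
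\]
where the last inequality is \eqref{eq:low}. We apply Proposition \ref{prop:unif} to $M/\tau_i$ twice. With $\eta=1/4$ it gives $|I_\infty|\le C_1|J|$ for some constant $C_1\ge1$. With $\eta=1/((2n+2)C_1)$ it then gives
\[
\min J\ge-C\tau_i-\frac{|J|}{2n+2}.
\]
Put $y_i:=\psi'(b_o(L_i),L_i)$. The barycenter of an $n$-dimensional convex body satisfies $y_i\ge\min J+|J|/(n+1)$. So $(2n+2)y_i\ge|J|-C\tau_i$. Since $|J|\ge\max J-y_i$, we obtain
\[
(2n+3)y_i\ge\max J-C\tau_i\ge\frac{t_{if_0}}{m_{f_0}}\,\psi'(G_{f_0})-C\tau_i.
\]
For the last inequality, evaluate $\psi'$ at the point $(t_{if_0}/m_{f_0})\,\nu_o(G_{f_0})\in P_o(L_i)$.

\emph{Step 3.} Insert these estimates in \eqref{eq:crit} for $\psi'$:
\[
0=\psi'(D)\ge\frac{\lambda\sum_it_{if_0}}{(2n+3)m_{f_0}}\,\psi'(G_{f_0})-C\sum_i\tau_i.
\]
Thus $\psi'(G_{f_0})\le C$. Since $|\psi'-\psi|\le C$, we conclude that $\psi(G_{f_0})\le C$.
\end{proof}

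\begin{thm}\label{thm:cones}
There are finitely many complements, each adapted to an ample line bundle, such that every critical valuation is an lc place of one of them.
\end{thm}

\begin{proof}
Start with $\Phi=\{\{0\}\}$ and $D=D_0$. Suppose that $(\Phi,D)$ is as in Proposition \ref{prop:key}. By that proposition and Lemma \ref{lem:compl}, the critical valuations in $\LC(D)$ are covered by finitely many sets
\[
\LC(D)\cap\LC(D')=\LC\bigl(\tfrac12(D+D')\bigr),
\]
where the support of $D'$ contains $G_{f_0}$ for some $f_0\notin\Phi$. The complement $\frac12(D+D')$ is adapted to $H_f$ for $f\in\Phi$ and for $f\subset f_0$. We enlarge $\Phi$ accordingly and repeat. The nef cone has finitely many faces, so each branch of this process ends with the whole cone in $\Phi$.
\end{proof}

\section{The reduced coupled stability threshold}\label{sec:delta}

In this section, we prove Theorem \ref{thm:alg} and Corollary \ref{cor:main}. All valuations are $\T$-invariant and have finite log discrepancy. We put
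\[
T^0(v):=\sup\{v(s)/m\mid m>0,\ s\in H^0(X,mL)\text{ a section of weight }0\}.
\]

\begin{lemma}[{cf.\ \cite[\S\S3--4]{BLX}}]\label{lem:blx}
There are finitely many complements $D_1,\dots,D_p$, defined by sections of weight $0$, with the following property. For every decomposition and every $\ve\in[0,1)$, if
\begin{equation}\label{eq:unif}
A\ge(1-\ve)S+\ve T^0
\end{equation}
holds on each $\LC(D_a)$, then it holds for all $\T$-invariant valuations.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $v$ violates \eqref{eq:unif}. For a small $\eta>0$, choose rational classes $M_i$ very close to $(1-2\eta)(1-\ve)L_i$. Then $(1+\eta)S_{M_i}\le(1-\ve)S_{L_i}$ on all valuations. Choose a rational $\ve'\in[0,\ve]$ and $G\sim_\Q L$, defined by a section of weight $0$, with $A(v)<\sum S_{M_i}(v)+\ve'v(G)$.

For $m$ large and divisible, take invariant $m$-basis type divisors $G_i\sim_\Q M_i$ compatible with $v$. Then $\Gamma:=\sum G_i+\ve'G$ has $v(\Gamma)>A(v)$. By \cite[Corollary 3.6]{BJ}, $v'(G_i)\le(1+\eta)S_{M_i}(v')$ for all $v'$. The lc threshold $c$ of $\Gamma$ is less than $1$. So a prime divisor $E$ computing it is invariant and violates \eqref{eq:unif}. It is an lc place of a complement, because $L-c\Gamma$ is ample.

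\emph{Step 2.} Let $(s_a)$ be a weight basis of $\{s\in H^0(X,m_0L)\mid\ord_E(s)\ge m_0A(E)\}$. By (C2), $\min_av'(s_a)\le m_0A(v')$ for all $v'$. Applying this to twists and using \eqref{eq:tw1}, we get
\[
\min_a\bigl(v'(s_a)+\langle\chi_a,\xi\rangle\bigr)\le m_0A(v')\qquad\text{for all }\xi.
\]
By linear programming duality, some vertex $y$ of the polytope $\{y\ge0\mid\sum y_a=1,\ \sum y_a\chi_a=0\}$ satisfies $\sum y_av'(s_a)\le m_0A(v')$. The vertices have a common denominator $m_1$ independent of $E$. Log canonicity of an invariant ideal can be tested on invariant valuations. So a general linear combination of the sections $\prod s_a^{m_1y_a}$ defines a complement with lc place $E$. It is a section of $m_0m_1L$ of weight $0$.

\emph{Step 3.} The complements defined by such sections form a family of finite type. It is nonempty, by the argument of Step 2 applied to all of $H^0(X,m_0L)$. After a stratification and finite \'etale base changes, there are fibrewise log resolutions over smooth connected bases, whose strata have irreducible fibres. Let $D_1,\dots,D_p$ consist of one member from each base.

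After blowing up strata, $E$ belongs to a family of invariant divisors $E_b$ with $A(E_b)$ constant. It suffices to show that $S_M(E_b)$ and $T^0(E_b)$ are constant too.

Fix a rational ample class $M$, a rational $t\ge0$ and a small $\kappa\in\Q_{>0}$. Let $D_b$ be the complement over $b$. On the fibres of the resolution, write
\[
K_{Y_b}+\Gamma_b=\pi_b^*(K_X+\Delta+(1-\kappa)D_b)+\Gamma'_b,
\]
with $\Gamma_b,\Gamma'_b\ge0$ without common components. Let $G'\sim_\Q\kappa(M+L)$ be general. Near a given point of the base, $\Gamma_b+\pi_b^*G'-\kappa tE_b$ is a big klt boundary with relative simple normal crossings. Its log canonical class is $\kappa(\pi_b^*M-tE_b)+\Gamma'_b$. The log plurigenera of such pairs are constant \cite[Theorem 1.8]{HMX}. Since $\Gamma'_b$ is exceptional and does not contain $E_b$, the dimension of
\[
\{s\in H^0(X,mM)\mid\ord_{E_b}(s)\ge mt\}
\]
is constant for sufficiently divisible $m$. So $S_M(E_b)$ is constant, also for real $M$ by continuity. For $M=L$, the dimension of each weight space is upper semicontinuous in $b$, hence constant. So $T^0(E_b)$ is constant.
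\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Apply Theorem \ref{thm:cones} with $D_0=D_a$ for each $a$. By Corollary \ref{cor:conv}\,(2), the critical valuations lie in finitely many cones on which all $S_M$ are linear. These cones are spanned by prime divisors in the sets $\LC(D_a)$, and these are $\T$-invariant. Let $E_1,\dots,E_N$ be the non-product ones. The ``only if'' parts are clear, using \eqref{eq:tw2} for (2).

(1) Assume that $\beta(E_j)\ge0$ for all $j$. By linearity, $\beta\ge0$ at every critical valuation. If $\beta$ took a negative value on some $\LC(D_a)$, a minimizer of $A/S$ there would be critical, with $\beta<0$. So Lemma \ref{lem:blx} applies with $\ve=0$.

(2) Assume that $\beta(E_j)>0$ for all $j$. A nontrivial zero $w$ of $\beta$ on $\LC(D_a)$ is critical, with $\lambda=1$. Hence $w$ is a sum of product valuations $\wt_{\xi_l}$ in one of our cones, and it equals their convolution by Corollary \ref{cor:conv}\,(2). A weight basis of $H^0(X,mL)$ is compatible with all the $\wt_{\xi_l}$. By \eqref{eq:tw1}, $w$ and $\wt_{\sum\xi_l}$ differ by a constant on this space. So $w$ is a product valuation.

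By \eqref{eq:tw1}, $\LC(D_a)$ is stable under twists. By \eqref{eq:tw3}, the set
\[
\{w\in\LC(D_a)\mid A(w)=1\le A(w_\xi)\text{ for all }\xi\}
\]
is compact, and every non-product element of $\LC(D_a)$ has a twist proportional to one of its points. It contains no product valuation, so $\beta$ has a positive lower bound on it. Both $\beta$ and $T^0-S$ are invariant under twists and vanish on product valuations. Also $T^0\le CA$ on $\LC(D_a)$. Therefore $\beta\ge\ve(T^0-S)$ on each $\LC(D_a)$ for some $\ve\in(0,1)$. This is \eqref{eq:unif}, so it holds for all invariant valuations.

Let $v$ be an invariant valuation. Consider the convex hull of the points $(\chi/m,v(s)/m)$, for sections $s\in H^0(X,mL)$ of weight $\chi$. Its height over the interior point $\chi=0$ is $T^0(v)$. A supporting hyperplane gives $\xi$ with $v(s)+\langle\chi,\xi\rangle\le mT^0(v)$ for all such $s$. By \eqref{eq:tw1}, $T_L(v_\xi)=T^0(v_\xi)$. Hence
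\[
\beta(v_\xi)\ge\ve\sum_i\bigl(T_{L_i}(v_\xi)-S_{L_i}(v_\xi)\bigr)\ge\frac{\ve}{n}\,S(v_\xi),
\]
and $\dred\ge1+\ve/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}, assuming Theorem \ref{thm:an}]
Let $\xi_1,\dots,\xi_q$ be a basis of the cocharacter lattice. Condition (3) of Theorem \ref{thm:main} involves only the $E_j$ and the $\wt_{\xi_l}$, and all of these lie in the sets $\LC(D_a)$. For each such divisor $E$, (C1) shows that $\vol(M-tE)$ is piecewise polynomial in $(M,t)$, with rational coefficients, on a finite rational fan. So $S_M(E)$ is a piecewise rational function of $M$ over $\Q$. This proves (1).

For (2), note that condition (3) depends only on the sum of the vectors
\[
\bigl(L_i,\ (S_{L_i}(E_j))_j,\ (S_{L_i}(\wt_{\xi_l}))_l\bigr)\in N^1(X)_\R\times\R^N\times\R^q.
\]
These vectors are homogeneous of degree one in $L_i$. Carath\'eodory's theorem gives (2) with $k_0=\operatorname{rank}\Pic X+N+q$.
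\end{proof}

\section{On the existence of coupled K\"ahler--Einstein metrics}\label{sec:an}

In this section, we fix a decomposition and prove Theorem \ref{thm:an}.

Write each $L_i$ as a positive real combination of very ample $\T$-linearized line bundles. Let $\theta_i$ be the corresponding combination of $\T_r$-invariant Fubini--Study forms. Then $\theta:=\sum\theta_i$ is the curvature of a smooth metric on $L$, which defines a measure $\mu$ \cite[\S3]{BBEGZ}. On a $\T$-equivariant log resolution $Y$ of $(X,\Delta)$, this measure has $L^p$ density for some $p>1$. We adjust the linearizations by a real character so that their sum is the canonical one on $L$. They give an action of $\T$ on potentials, lifting the pull-back of currents.

By cKE metrics we mean bounded $\theta_i$-psh functions $\phi_i$ with
\begin{equation}\label{eq:cke}
\frac{(\theta_i+dd^c\phi_i)^n}{(L_i^n)}=\frac{e^{-\sum_j\phi_j}\mu}{\int e^{-\sum_j\phi_j}\mu}\qquad(1\le i\le k).
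\end{equation}
On a Fano manifold these are the smooth cKE metrics \cite[\S2]{HWN}. Let $\bE_i$ be the normalized Monge--Amp\`ere energy. For a tuple $\phi$ of finite energy potentials, put
\[
\bL(\phi):=-\log\int e^{-\sum\phi_i}\mu,\qquad\bD:=\bL-\sum\bE_i,\qquad\bJ(\phi):=\sum\bigl(\sup\phi_i-\bE_i(\phi_i)\bigr).
\]
A \emph{ray} is a finite energy subgeodesic $(\phi_t)_{t>0}$ that starts at $0$ and satisfies $\phi_t\le at$ for some $a$. A prime on a functional denotes its slope at infinity. We recall three groups of facts.

\begin{itemize}
\item[(A1)] (\cite{BBEGZ,DDL}) The energy $\bE_i$ is $L^1$-upper semicontinuous, convex along subgeodesics and affine along geodesics. The sets $\{\phi_i\le C,\ \bE_i\ge-C\}$ are $L^1$-compact, and $\bL$ is continuous on their product. Convergence in $L^1$ and of the energy implies $d_1$-convergence. We have $|\sup\phi_i|\le Cd_1(0,\phi_i)+C$. Finite energy potentials have zero Lelong numbers on $Y$.

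\item[(A2)] (\cite{Ber}, \cite[Appendix C and the proof of Theorem 5.1]{BBEGZ}) The functional $\bL$ is convex along subgeodesics. Suppose that it is affine on $[0,R]$, and that $\Psi_t:=\sum\phi_{i,t}$ is bounded and Lipschitz in $t$ there. Then there is a one-parameter subgroup $g\colon\C\to\Aut(X,\Delta)$ with $g(\zeta)^*(\theta+dd^c\Psi_0)=\theta+dd^c\Psi_{\operatorname{Re}\zeta}$ for $0\le\operatorname{Re}\zeta\le R$.

\item[(A3)] (\cite[\S3]{DZ}) Let $\phi$ be a ray in $L_i$, and put $\tau^+:=\lim_t(\sup\phi_t)/t$. For $\tau<\tau^+$, the function $\hat\phi_\tau:=\inf_t(\phi_t-t\tau)$ is $\theta_i$-psh, and
\[
\bE_i'(\phi)=\tau^++\int_{-\infty}^{\tau^+}\left(\frac{\int(\theta_i+dd^c\hat\phi_\tau)^n}{(L_i^n)}-1\right)d\tau.
\]
The non-pluripolar mass is monotone in the singularity type \cite{WN}. For $0\le\tau<T_{L_i}(E)$, its maximum among potentials with generic Lelong number at least $\tau$ along $E$ is $\vol(L_i-\tau E)$ \cite{BEGZ}.
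\end{itemize}

Put $t=-\log|z|^2$. Then $\phi_t-at$ extends to a quasi-psh function $U$ on $Y\times\{|z|<1\}$. Let $v$ be trivial or a rational multiple of some $\ord_E$, and let $\bar v$ be its Gauss extension, with $\bar v(z)=1$. As in \cite{BBJ}, we put $\phi^{\NA}(v):=a-\bar v(U)$, with the convention $\bar v(\log|f|^2)=\bar v(f)$. From $\phi_t\ge\hat\phi_\tau+t\tau$ we get $v(\hat\phi_\tau)\ge\tau-\phi^{\NA}(v)$. So (A3) gives
\begin{equation}\label{eq:ES}
\bE_i'(\phi)\le S_{L_i}(v)+\phi^{\NA}(v),\qquad\tau^+\le T_{L_i}(v)+\phi^{\NA}(v).
\end{equation}

\begin{lemma}[{cf.\ \cite[Theorem 5.4]{BBJ}, \cite{Li}}]\label{lem:slope}
For a tuple of rays, $\bL'(\phi)\le A(v)+\sum\phi_i^{\NA}(v)$ for all $v$ as above. If the rays are $\T_r$-invariant, then $\bL'(\phi)$ is the infimum of the right side over $\T$-invariant $v$.
\end{lemma}

\begin{proof}
After subtracting a large multiple of $t$, we may assume that $U:=\sum\phi_{i,t}\le0$ and $\bL'<-1$. The integral of $e^{-U}|z|^{-2c-2}\mu$ near $z=0$ is finite for $c<\bL'$ and infinite for $c>\bL'$. Finiteness along the divisor of $\bar v$ gives $c\le A(v)-\bar v(U)$. This is the first assertion.

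Assume invariance, and let $\bL'<c<-1$. By (A1), the multiplier ideal $\mathfrak a_m:=\sJ(mU)$ contains a power of $z$. So it is algebraic and $(\T\times\C^*)$-invariant. Demailly's approximation theorem gives
\[
\bar v(\mathfrak a_m)\le m\,\bar v(U)\le\bar v(\mathfrak a_m)+A_Y(v)+1.
\]
Since $A_Y\le CA$, one large value of $m$ shows that $\bar v(U)\le\frac12A(v)+C$.

Let $q$ be the exponent conjugate to $p$, and let $m>q$. On the set where $(m-q)U<\log|\mathfrak a_m|^2$, the function $e^{-qU}\le|\mathfrak a_m|^2e^{-mU}$ is integrable. By H\"older's inequality, our integral converges on this set. Hence $|\mathfrak a_m|^{-2/(m-q)}|z|^{-2c-2}\mu$ is not integrable. An equivariant log resolution then gives an invariant divisor over $z=0$, that is, a $\T$-invariant $v_m$, with
\[
A(v_m)-c\le\frac{\bar v_m(\mathfrak a_m)}{m-q}\le\frac{m}{m-q}\,\bar v_m(U).
\]
It follows that $A(v_m)$ is bounded and that $\limsup\,(A(v_m)-\bar v_m(U))\le c$.
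\end{proof}

For a $\T_r$-invariant tuple of rays and $\xi\in N_\Q(\T)$, let $\phi^\xi$ be its translate by $\xi(z)$ at time $t=-\log|z|^2$.

\begin{proposition}\label{prop:ray}
Assume that the coupled Futaki character vanishes and $\dred>1$. Then $\bD$ is $\T$-invariant. Moreover, there is $\ve>0$ such that every $\T_r$-invariant tuple of rays satisfies
\[
\bD'(\phi)\ge\ve\inf_{\xi\in N_\Q(\T)}\bJ'(\phi^\xi).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:slope}, $\bD'(\phi)$ is the infimum over invariant $v$ of
\[
h(\phi,v):=A(v)+\sum_i\bigl(\phi_i^{\NA}(v)-\bE_i'(\phi_i)\bigr).
\]
By \eqref{eq:ES} and \eqref{eq:tw2}, $h(\phi,v)\ge\beta(v)\ge0$. The functional $\bL$ is $\T$-invariant. By the cocycle property, $\T$ changes $\sum\bE_i$ by a real character. Applying $\bD'\ge0$ to the rays $0^{\pm\xi}$ shows that this character is trivial.

For integral $\xi$, the map $(x,z)\mapsto(\xi(z)x,z)$ identifies the measures $e^{-\sum\phi_i}\mu\,|dz/z|^2$ attached to $\phi^\xi$ and to $\phi$. It acts on Gauss extensions of invariant valuations by twisting. The number $A(v)+\sum\phi_i^{\NA}(v)$ is the log discrepancy of this measure along $\bar v$. So $h(\phi,v)=h(\phi^{\pm\xi},v_\xi)$, where the sign is fixed by the conventions. Rescaling $t$ and $v$ extends this to rational $\xi$.

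Choose $\ve\in(0,1)$ with $1+n\ve<\dred$. For each $v$ there is a rational $\xi$ with
\[
A(v_\xi)\ge(1+n\ve)S(v_\xi)\ge\sum_i\bigl((1-\ve)S_{L_i}(v_\xi)+\ve T_{L_i}(v_\xi)\bigr).
\]
If $v$ is a product valuation, we take $v_\xi$ trivial. Now \eqref{eq:ES} gives $h(\phi^{\pm\xi},v_\xi)\ge\ve\bJ'(\phi^{\pm\xi})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}\,(1)]
The group $\widehat\T:=\T\times\R^k$, where $\R^k$ adds constants, acts on $\T_r$-invariant finite energy tuples. It preserves $\bD$ and the distance $d:=\sum d_1$. Choose a minimizing sequence $\phi^j$ for $\bD$ among these tuples, with
\[
\bD(\phi^j)\le\bD(0),\qquad l_j:=d(0,\phi^j)\le d(\widehat\T\cdot0,\phi^j)+1.
\]
Suppose that $l_j$ has a bounded subsequence. Then (A1) gives a minimizer. The usual variation by envelopes \cite[\S4]{BBEGZ}, applied to each $\phi_i$ with invariant test functions, shows that it solves \eqref{eq:cke}. The right side has $L^{p'}$ density for some $p'>1$, so the solution is bounded \cite{EGZ}.

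It remains to exclude $l_j\to\infty$. We argue as in \cite[Theorem 5.3]{DZ}. Let $(\phi^j_t)_{0\le t\le l_j}$ be the tuple of geodesics from $0$ to $\phi^j$. The triangle inequality and convexity give
\[
d(\widehat\T\cdot0,\phi^j_t)\ge t-1,\qquad\bD(\phi^j_t)\le\bD(0).
\]
Subtracting $t\sup\phi^j_i/l_j$ from the $i$-th component changes neither inequality. Then $\phi^j_{i,t}\le0$ and $\bE_i(\phi^j_{i,t})=-c_{ij}t$, with $c_{ij}$ bounded. Along a subsequence, $c_{ij}\to c_i$, and the geodesics converge in $L^1$, for almost every $t$, to a tuple of invariant rays $\phi$. By (A1),
\[
\bE_i(\phi_{i,t})\ge-c_it,\qquad\bL(\phi_t)\le\bD(0)-t\sum c_i.
\]
Since $\bD'(\phi)\ge0$, we get $\bD'(\phi)=0$ and $\bE_i'(\phi_i)=-c_i$. By convexity, $\bE_i(\phi_{i,t})=-c_it$. So the convergence holds in $d$ for almost every $t$. For these $t$ and all $\xi$, we get $\bJ(\phi_t^\xi)\ge d(\widehat\T\cdot0,\phi_t)\ge t-1$. This contradicts Proposition \ref{prop:ray}.
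\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}\,(2)]
Let $(\varphi_i)$ solve \eqref{eq:cke}, and let $E$ be a $\T$-invariant prime divisor over $X$. Let $\phi_i$ be the regularized supremum of all subgeodesics with
\[
\varphi_i\le\phi_{i,t}\le\varphi_i+tT_{L_i}(E),\qquad\phi_i^{\NA}(\ord_E)\le0.
\]
These are at bounded distance from the rays $\max\{\phi_{i,t}-\sup\varphi_i,0\}$, so the formulas above apply to them. The second condition is a lower bound on a generic Lelong number, so $\phi_i$ satisfies it. Both conditions are preserved if we replace $\phi_i$ on $[0,R]$ by the geodesic with the same end points. Hence $\phi_i$ is a geodesic.

Let $0\le\tau\le T_{L_i}(E)$, and let $f\le\varphi_i$ be $\theta_i$-psh with generic Lelong number at least $\tau$ along $E$. Then $\max\{\varphi_i,f+t\tau\}$ is a competitor, so
\begin{equation}\label{eq:comp}
\phi_{i,t}\ge f+t\tau.
\end{equation}
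Thus $\bE_i'(\phi_i)\ge S_{L_i}(E)$ by (A3), and $\bD'(\phi)\le\beta(E)$ by Lemma \ref{lem:slope}. On the other hand, \eqref{eq:cke} and the concavity of $\bE_i$ show that the convex function $\bD(\phi_t)$ has nonnegative derivative at $t=0$. So $\beta(E)\ge0$. Applied to $\wt_{\pm\xi}$ for integral $\xi$, this shows that the coupled Futaki character vanishes.

Assume that $\beta(E)=0$. Then $\bL(\phi_t)$ is affine, and (A2) applies to $\Psi_t=\sum\phi_{i,t}$ for every $R$. The stabilizer of $\theta+dd^c\Psi_0$ in $\Aut(X,\Delta)$ preserves an $L^2$-norm on $H^0(X,mL)$, so it lies in a unitary group. Holomorphic maps into a unitary group are constant, so $g$ does not depend on $R$. The closure of $g(\sqrt{-1}\,\R)$ is a compact torus; let $\T'$ be its complexification.

Let $mL$ be very ample, and let $(s_a)$ be a $\T'$-weight basis of its sections. For some valuation $w=\wt_\xi$ with $\xi\in N_\R(\T')$, and some constant $c$, we then have
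\[
\Psi_t=ct+\tfrac1m\max_a\bigl(\log|s_a|^2+t\,w(s_a)\bigr)+O(1).
\]
Hence
\[
\Psi^{\NA}(v)=c+\tfrac1m\max_a\bigl(w(s_a)-v(s_a)\bigr)\ge c.
\]
Let $G\equiv L_1$ be a positive real combination of divisors of sections. By \eqref{eq:comp} and $\phi_{i,t}\ge\varphi_i$, we have $\Psi^{\NA}(v)\ge\max\{0,\ord_E(G)-v(G)\}$. Letting $v=\wt_{\xi'}$ with rational $\xi'\to\xi$, we get
\[
c\ge\max\{0,\ord_E(G)-w(G)\}.
\]
But $\Psi^{\NA}(\ord_E)\le0$. So $c=0$ and $w(s_a)\le\ord_E(s_a)$ for all $a$, which gives $w\le\ord_E$ on $H^0(X,mL)$. Conversely, take for $G$ a small multiple of $\Div s$ plus general divisors. This gives $\ord_E(s)\le w(s)$ for every section $s$. Therefore $\ord_E=w$.

The stabilizer of $\ord_E$ in $\Aut(X,\Delta)$ contains $\T'$, and it has $\T$ as a maximal torus. Conjugating $\T'$ into $\T$ inside this stabilizer, we see that $\ord_E$ is a product valuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
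Take the divisors of Theorem \ref{thm:alg}. That theorem gives (2)$\iff$(3). Theorem \ref{thm:an} gives (2)$\implies$(1), with $\T_r$-invariant metrics, and (1)$\implies$(3).
\end{proof}

\end{document}
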